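\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s_\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the Hopf lemma for the regional fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hopf lemma of Abatangelo, Fall, and Temgoua for pointwise and weak super-solutions of $\Ds u=c(x)u$ in a bounded $C^{1,1}$ open set $\Omega\subset\R^N$. It uses no strong maximum principle, no Green function, and no estimate on the torsion function. It yields the uniform bound $u\geq\eps_0\|u\|_{L^1(\Omega)}\dist(\cdot,\partial\Omega)^{2s-1}$ and, in the weak case, covers all $c\in L^q(\Omega)$, $q>N/(2s)$, without assuming that $u$ is locally bounded.
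\end{abstract}

\maketitle

{\footnotesize
\begin{center}
\textit{Keywords:} regional fractional Laplacian, Hopf lemma, barrier, truncation method.
\end{center}
}

\section{Introduction and main results}

Throughout the paper $N\geq2$, $s\in(1/2,1)$, and $\Omega\subset\R^N$ is a bounded open set of class $C^{1,1}$, not necessarily connected. We write $\delta_\Omega=\dist(\cdot,\partial\Omega)$ and consider the regional fractional Laplacian
\begin{equation}\label{def}
\Ds u(x)=c_{N,s}\,P.V.\int_\Omega\frac{u(x)-u(y)}{|x-y|^{N+2s}}\;dy,\qquad x\in\Omega,
\end{equation}
where $c_{N,s}>0$ is the usual normalizing constant.

For the fractional Laplacian, a Hopf lemma was proved by Greco and Servadei \cite{GS}; their method was extended to rough sets in \cite{AT}. A probabilistic approach for general integro-differential operators with bounded potentials is developed in \cite{KK}. For the operator \eqref{def}, strong maximum principles can be found in \cite{JW,MN}, while the decay rate $\delta_\Omega^{2s-1}$ of harmonic functions goes back to Bogdan, Burdzy, and Chen \cite{BBC}. Abatangelo, Fall, and Temgoua \cite{AFT} obtained the corresponding Hopf lemma for super-solutions of
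\begin{equation}\label{eq}
\Ds u=c(x)u\qquad\text{in }\Omega.
\end{equation}
Our purpose is to simplify its proof. We use the same notions of super-solution as \cite{AFT}; the form $\cE$ and the Sobolev spaces are recalled in Section \ref{sec:prelim}.

\begin{defi}
A \emph{pointwise super-solution} of \eqref{eq} is a function $u\in C^{2s+\eps}_{loc}(\Omega)\cap L^\infty(\Omega)$, with $\eps>0$, such that $\Ds u\geq cu$ at every point of $\Omega$.
\end{defi}

\begin{defi}
A \emph{weak super-solution} of \eqref{eq} is a function $u\in H^s(\Omega)$ such that $\cE(u,\varphi)\geq\int_\Omega cu\varphi$ for every nonnegative $\varphi\in C^\infty_c(\Omega)$.
\end{defi}

\begin{thm}[Hopf lemma, pointwise case]\label{thm:point}
Let $c\in L^\infty(\Omega)$, and let $u:\overline\Omega\to\R$ be a lower semicontinuous pointwise super-solution of \eqref{eq}. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
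\item $c\leq0$ in $\Omega$ and $u\geq0$ on $\partial\Omega$;
\item $u\geq0$ in $\overline\Omega$.
\end{enumerate}
Then, for some $\eps_0>0$ depending only on $s$, $\Omega$, and $\|c\|_{L^\infty(\Omega)}$,
\begin{equation}\label{hopf}
u\geq\eps_0\,\|u\|_{L^1(\Omega)}\,\delta_\Omega^{2s-1}\qquad\text{in }\Omega.
\end{equation}
\end{thm}

\begin{thm}[Hopf lemma, weak case]\label{thm:weak}
Let $c\in L^q(\Omega)$ with $\frac N{2s}<q\leq\infty$, and let $u$ be a weak super-solution of \eqref{eq}. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $c\leq0$ in $\Omega$ and $u\geq0$ on $\partial\Omega$ in the sense of traces;
\item $u\geq0$ in $\Omega$.
\end{enumerate}
Then \eqref{hopf} holds almost everywhere, with $\eps_0>0$ depending only on $s$, $\Omega$, $q$, and $\|c\|_{L^q(\Omega)}$.
\end{thm}

In particular, either $u\equiv0$ in $\Omega$ or $u/\delta_\Omega^{2s-1}$ has a positive lower bound. These statements therefore contain \cite[Theorems 1.5 and 1.6]{AFT}. They add that the constant is uniform, and that the hypothesis $u\in L^\infty_{loc}(\Omega)$, made there when $c$ is unbounded, is not needed.

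The argument in \cite{AFT} has three ingredients. The first is a strong maximum principle. For weak super-solutions this is quoted from \cite{JW} when $c$ is bounded; otherwise it is derived, in a distributional setting, from the Green and Poisson kernels of a ball and the Hardy--Littlewood maximal inequality. The second is a comparison of $u$ with small multiples of the torsion function $u_{tor}$. The third is the estimate $u_{tor}\asymp\delta_\Omega^{2s-1}$, which is quoted and rests on potential theory, see \cite{BBC,Chen,CK}.

We keep the idea of the comparison and dispense with the other two ingredients. The kernel in \eqref{def} is bounded below on $\Omega\times\Omega$, so the comparison needs only $\int_\Omega u>0$, and interior positivity becomes part of the conclusion. The torsion function is replaced by a sum of two powers of the distance, which has the following properties.

\begin{prop}[Barrier]\label{prop:barrier}
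There exist $h\in C(\overline\Omega)\cap C^{1,1}_{loc}(\Omega)\cap H^s_0(\Omega)$ and $C>1$ such that
\[
C^{-1}\delta_\Omega^{2s-1}\leq h\leq C\delta_\Omega^{2s-1},\qquad h\leq1,\qquad \Ds h\leq1\qquad\text{in }\Omega,
\]
and $\cE(h,w)\leq\int_\Omega w$ for every nonnegative $w\in H^s_0(\Omega)$.
\end{prop}

A reader who accepts the facts on $u_{tor}$ quoted in \cite{AFT} may use a multiple of $u_{tor}$ in place of $h$ and skip the proof of this proposition.

We now indicate the origin of the ideas. The proof of Theorem \ref{thm:point} is the touching argument of \cite{GS,AFT,AT}, in the quantitative form that Ros-Oton and Serra used for the weak Harnack inequality \cite[Theorem 2.2]{RS19}. For Theorem \ref{thm:weak} we test with $(th-u)^+$ and exploit the interaction of positive and negative parts, as in \cite{AFT}; the role of this term in De Giorgi's method is known from \cite{CCV,Cozzi}. Unlike \cite{AFT}, we also retain the energy of the test function. A single inequality then controls both its energy and its integral, and the classical iteration of De Giorgi and Stampacchia \cite{St} applies on all of $\Omega$, without cut-offs.\footnote{This also completes a step in the arXiv version of \cite{AFT}. For unbounded $c$, the last inequality in the proof of Theorem 1.6 there gives $\|(u_{tor}/n-u)^+\|_{L^1(\Omega)}=O(1/n)$, which by itself does not force this norm to vanish.} The half-space computation behind Proposition \ref{prop:barrier} is \cite[(5.4)]{BBC}, and the correction by a higher power of the distance is due to Guan \cite[Section 2]{Guan}. We compare the distance with its linearization, as in \cite{Guan,RS17}. The verification is short because a crude error bound suffices.

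Section \ref{sec:prelim} fixes the notation and lists the standard facts we use. Theorems \ref{thm:point} and \ref{thm:weak} are proved in Sections \ref{sec:point} and \ref{sec:weak}, and Proposition \ref{prop:barrier} in Section \ref{sec:barrier}.

\section{Preliminaries}\label{sec:prelim}

We write $v^\pm=\max\{\pm v,0\}$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. The constant
\[
k:=c_{N,s}(\diam\Omega)^{-N-2s}
\]
is a lower bound for $c_{N,s}|x-y|^{-N-2s}$ on $\Omega\times\Omega$. Since $\partial\Omega$ is Lipschitz, $\delta_\Omega^{-\beta}\in L^1(\Omega)$ for every $\beta<1$. If $v\in C^{2s+\eps}_{loc}(\Omega)\cap L^\infty(\Omega)$, Taylor's formula shows that the principal value in \eqref{def} converges locally uniformly, so $\Ds v$ is continuous in $\Omega$.

Set
\[
\cE(v,w):=\frac{c_{N,s}}2\int_\Omega\int_\Omega\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{N+2s}}\;dx\;dy.
\]
The space $H^s(\Omega)$ consists of the functions with finite norm $(\|v\|_2^2+\cE(v,v))^{1/2}$. The closure of $C^\infty_c(\Omega)$ in it is $H^s_0(\Omega)$, and $H^s_0(\Omega)_+$ is the cone of nonnegative functions in $H^s_0(\Omega)$. The following facts are standard for $s>1/2$.
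\begin{enumerate}[label=(\alph*)]
\item $H^s(\Omega)$ embeds in $L^{2^*_s}(\Omega)$, where $2^*_s=\frac{2N}{N-2s}$, and $\|w\|_{2^*_s}^2\leq C\cE(w,w)$ for $w\in H^s_0(\Omega)$. See \cite[Theorems 5.4 and 6.7]{DPV} for the embedding; the $L^2$ norm is controlled by \cite[Theorem 1.1]{Dyda}.
\item $H^s_0(\Omega)$ is the kernel of the trace operator \cite[Section 1.5]{Gr}. The trace commutes with $v\mapsto v^\pm$, and it is the restriction to $\partial\Omega$ on $H^s(\Omega)\cap C(\overline\Omega)$. Thus $v^-\in H^s_0(\Omega)_+$ whenever $v\in H^s(\Omega)$ has nonnegative trace.
\item The nonnegative functions in $C^\infty_c(\Omega)$ are dense in $H^s_0(\Omega)_+$ (take positive parts of an approximating sequence and mollify).
\end{enumerate}

\section{Proof of the Hopf lemma: pointwise super-solutions}\label{sec:point}

If $v\in C^{2s+\eps}_{loc}(\Omega)\cap L^\infty(\Omega)$ attains its minimum over $\Omega$ at $x_0\in\Omega$, then the definition of $k$ gives
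\begin{equation}\label{min}
\Ds v(x_0)\leq-k\int_\Omega\big(v-v(x_0)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Under either hypothesis, $\Ds u\geq-\|c\|_\infty u^+$ almost everywhere in $\Omega$, hence everywhere by continuity.

We first reduce (i) to (ii). If $u$ is negative somewhere, it attains a negative minimum at some $x_0\in\Omega$. There $\Ds u(x_0)\geq0$, so $u\equiv u(x_0)$ in $\Omega$ by \eqref{min}. Lower semicontinuity then gives $u<0$ on $\partial\Omega$, contrary to (i).

Now let $u\geq0$. We may assume that $u\not\equiv0$ in $\Omega$ and, by homogeneity, that $\int_\Omega u=1$. Let $t>0$ and suppose that $v=u-th$ is negative somewhere. Since $v$ is lower semicontinuous and nonnegative on $\partial\Omega$, it attains a negative minimum at some $x_0\in\Omega$. Then $u(x_0)<th(x_0)\leq t$, and \eqref{min} yields
\[
-t\|c\|_\infty-t\leq\Ds v(x_0)\leq-k\int_\Omega v\leq-k+kt|\Omega|.
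\]
This is impossible if $t<k/(1+\|c\|_\infty+k|\Omega|)$. For such $t$ we have $u\geq th$, and \eqref{hopf} follows.
\end{proof}

\section{Proof of the Hopf lemma: weak super-solutions}\label{sec:weak}

The weak counterpart of \eqref{min} comes from writing $v=v^+-v^-$: for every $v\in H^s(\Omega)$,
\begin{equation}\label{cross}
-\cE(v,v^-)=\cE(v^-,v^-)+c_{N,s}\int_\Omega\int_\Omega\frac{v^+(x)\,v^-(y)}{|x-y|^{N+2s}}\;dx\;dy
\geq\cE(v^-,v^-)+k\int_\Omega v^+\int_\Omega v^-.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Since $\int_\Omega|cuw|\leq\|c\|_{N/(2s)}\|u\|_{2^*_s}\|w\|_{2^*_s}$, facts (a) and (c) allow us to use any $w\in H^s_0(\Omega)_+$ as a test function. In case (i), the choice $w=u^-$ and \eqref{cross} give $\cE(u^-,u^-)\leq\int_\Omega c\,(u^-)^2\leq0$, so $u^-=0$ by (a). In both cases we may therefore assume that $u\geq0$ and $\int_\Omega u=1$. For $t>0$ set
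\[
w_t:=(th-u)^+\in H^s_0(\Omega)_+,\qquad F(t):=\int_\Omega|c|\,h\,w_t\leq t\|c\|_1.
\]
We must show that $w_t=0$ for some $t>0$ depending only on $s$, $\Omega$, $q$, and $\|c\|_q$. All constants below depend only on these data.

\smallskip
\emph{Step 1: the energy inequality.} Apply \eqref{cross} to $v=u-th$. We have $v^-=w_t$ and $\int_\Omega v^+\geq1-t|\Omega|$. Since $0\leq u<th$ wherever $w_t>0$,
\[
\cE(w_t,w_t)+k(1-t|\Omega|)\int_\Omega w_t\leq t\,\cE(h,w_t)-\cE(u,w_t)\leq t\int_\Omega w_t+tF(t).
\]
Consequently
\begin{equation}\label{energy}
\cE(w_t,w_t)+\frac k2\int_\Omega w_t\leq tF(t)\qquad\text{for }0<t\leq t_*:=\frac{k}{2+2k|\Omega|}.
\end{equation}
If $c$ is bounded, then $F(t)\leq\|c\|_\infty\int_\Omega w_t$, and \eqref{energy} already gives $w_t=0$ for small $t$.

\smallskip
\emph{Step 2: comparing two levels.} Let $0<\tau<t\leq t_*$ and $A=\{w_\tau>0\}$. On $A$ we have $w_t=w_\tau+(t-\tau)h$, so $w_\tau\leq w_t$ and $h\leq w_t/(t-\tau)$ there. Define $\eta>0$ by $2\eta=\frac{2s}N-\frac1q$. H\"older's inequality, (a), and \eqref{energy} give
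\[
F(\tau)\leq\frac1{t-\tau}\int_A|c|\,w_t^2\leq\frac{\|c\|_q\,\|w_t\|_{2^*_s}^2}{t-\tau}\,|A|^{2\eta}\leq C\,\frac{tF(t)}{t-\tau}\,|A|^{2\eta}.
\]
Moreover $1/h\in L^1(\Omega)$, because $2s-1<1$. By the Cauchy--Schwarz inequality and \eqref{energy},
\[
|A|^2\leq\int_\Omega\frac1h\,\int_Ah\leq\frac C{t-\tau}\int_\Omega w_t\leq C\,\frac{tF(t)}{t-\tau}.
\]
Combining the two estimates, we obtain
\begin{equation}\label{levels}
F(\tau)\leq C_1\Big(\frac{tF(t)}{t-\tau}\Big)^{1+\eta}.
\end{equation}

\smallskip
\emph{Step 3: iteration.} For $0<t\leq t_*/2$ and $j\geq0$, put $t_j=(1+2^{-j})t$ and $F_j=F(t_j)$. Let $\lambda=2^{-1-1/\eta}$, so that $(2\lambda)^{1+\eta}=\lambda$. Since $F_0\leq2t\|c\|_1\leq Ct$, we can fix $t$, depending only on the data, such that $4^{1+\eta}C_1F_0^\eta\leq\lambda$. Then $F_j\leq\lambda^jF_0$ by induction, because \eqref{levels} gives
\[
F_{j+1}\leq C_1\big(2^{j+2}F_j\big)^{1+\eta}\leq C_1(4F_0)^{1+\eta}\lambda^j\leq\lambda^{j+1}F_0.
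\]
By \eqref{energy}, $\frac k2\int_\Omega w_t\leq\frac k2\int_\Omega w_{t_j}\leq2tF_j\to0$ as $j\to\infty$. Hence $u\geq th$ almost everywhere, which proves \eqref{hopf}.
\end{proof}

\section{Proof of the existence of the barrier}\label{sec:barrier}

Since $\Omega$ is of class $C^{1,1}$, the signed distance to $\partial\Omega$ (positive in $\Omega$) is $C^{1,1}$ in a neighbourhood of $\partial\Omega$, see \cite{DZ}. Compose it with a smooth nondecreasing function that is the identity near $0$ and is locally constant outside a small interval. This gives $\rho\in C^{1,1}(\R^N)$ such that $\Omega=\{\rho>0\}$, with $\rho=\delta_\Omega$ and $|\nabla\rho|=1$ at the points of $\Omega$ close to $\partial\Omega$. Put $a:=2s-1$, so that $0<a<s$.

\begin{lemma}\label{lem:power}
For each $p\in[a,1]$ there is a constant $\gamma_p$, with $\gamma_a=0$ and $\gamma_p<0$ for $p>a$, such that
\[
\Ds\rho^p(x)=c_{N,s}\,d^{\,p-2s}\big(\gamma_p+O(d^{a/3})\big)\qquad\text{uniformly as }d:=\rho(x)\to0^+.
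\]
\end{lemma}

\begin{proof}
Rotate the coordinates so that $\nabla\rho(x)=e_N$, and set
\[
f(z)=\frac{\rho(x+dz)}d,\qquad\ell(z)=1+z_N,\qquad
\Phi(r)=\begin{cases}1-r^p&\text{if }r>0,\\0&\text{if }r\leq0.\end{cases}
\]
Then $|f(z)-1|\leq C|z|$ and $|f(z)-\ell(z)|\leq Cd|z|^2$ on $\R^N$. Let $\mu$ be the measure with density $|z|^{-N-2s}$. Rescaling \eqref{def} gives
\[
\Ds\rho^p(x)=c_{N,s}\,d^{\,p-2s}\;P.V.\int_{\R^N}\Phi(f)\;d\mu.
\]

Define $\gamma_p:=P.V.\int_{\R^N}\Phi(\ell)\,d\mu$. The image of $\mu$ under $z\mapsto z_N$ has density $m|z_N|^{-1-2s}$, with $m=m(N,s)>0$. Pairing $z$ with $-z$ makes the integral absolutely convergent, so Fubini's theorem applies and
\[
\gamma_p=m\;P.V.\int_0^\infty\frac{1-r^p}{|1-r|^{1+2s}}\;dr=m\int_0^1\frac{(1-r^p)(1-r^{a-p})}{(1-r)^{1+2s}}\;dr.
\]
In the last step we substituted $r\mapsto1/r$ on $(1+\eps,\infty)$; the interval between $1-\eps$ and $1/(1+\eps)$ contributes $O(\eps^{2-2s})$, which vanishes as $\eps\to0$. Thus $\gamma_p$ has the stated sign.

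It remains to integrate $D:=|\Phi(f)-\Phi(\ell)|$ against $\mu$ for small $d$. We split $\R^N$ into three regions.
\begin{itemize}
\item If $|z|\leq1/2$, then $f$ and $\ell$ lie in $[1/4,\infty)$, where $\Phi$ is Lipschitz. Hence $D\leq Cd|z|^2$, and this region contributes $O(d)$.
\item If $1/2<|z|\leq d^{-1/3}$, then $|f-\ell|\leq\sigma:=Cd^{1/3}\leq1/2$. Outside the slab $\{|\ell|\leq\sigma\}$, $f$ and $\ell$ have the same sign, so $D\leq\sigma^p$. On the slab, whose $\mu$-measure is $O(\sigma)$, we have $D\leq1$. This region contributes $O(\sigma^p+\sigma)=O(d^{a/3})$.
\item If $|z|>d^{-1/3}$, then $D\leq C|z|$. This region contributes $O(d^{(2s-1)/3})=O(d^{a/3})$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Fix $b$ with $a<b<\min\{1,4a/3\}$, and let $g=\rho^a+\rho^b$ on $\overline\Omega$. This function belongs to $C(\overline\Omega)\cap C^{1,1}_{loc}(\Omega)$ and is comparable to $\delta_\Omega^a$. By Lemma \ref{lem:power},
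\[
\Ds g=c_{N,s}\,\rho^{b-2s}\big(\gamma_b+O(\rho^{4a/3-b})\big)<0\qquad\text{near }\partial\Omega.
\]
Being continuous in $\Omega$, the function $\Ds g$ is therefore bounded above.

Next, $|1-r^a|\leq\min\{|1-r|,|1-r|^a\}$ for $r>0$. Since $\rho$ is Lipschitz and $a<s<1$, the same rescaling as above gives, for every $x\in\Omega$,
\[
\int_\Omega\frac{(\rho(x)^a-\rho(y)^a)^2}{|x-y|^{N+2s}}\;dy\leq C\rho(x)^{2a-2s}\int_{\R^N}\frac{\min\{|z|^2,|z|^{2a}\}}{|z|^{N+2s}}\;dz\leq C\rho(x)^{2s-2}.
\]
The right-hand side is integrable over $\Omega$ because $2s-2>-1$. So $\rho^a\in H^s(\Omega)$, and the same holds for $g$, which is a Lipschitz function of $\rho^a$. As $g$ vanishes on $\partial\Omega$, fact (b) gives $g\in H^s_0(\Omega)$.

Let $h$ be a positive multiple of $g$, small enough that $h\leq1$ and $\Ds h\leq1$. For nonnegative $\varphi\in C^\infty_c(\Omega)$, the symmetry of the kernel and the locally uniform convergence in \eqref{def} give $\cE(h,\varphi)=\int_\Omega\varphi\,\Ds h\leq\int_\Omega\varphi$. By (c), the inequality extends to $H^s_0(\Omega)_+$.
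\end{proof}

\end{document}
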